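# On Bounce Solutions of Nonlocal Gravity without an Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known vacuum bounces of nonlocal gravity with the term $R\mathcal F(\Box)R$ either have constant scalar curvature, or obey the Ansatz $\Box R=rR+s$ and need a tuned form factor $\mathcal F$. We prove that neither the Ansatz nor the tuning is necessary. Nonsingular vacuum bounces with spatial curvature $k=0,\pm1$ exist for an open set of form factors. For $k=+1$ we find all time-symmetric solutions near de Sitter space, and show that they generically determine the whole function $\mathcal F$. We also obtain bounces with nonconstant curvature in the model with the term $R^{-1}\mathcal F(\Box)R$.

## 1 Introduction

In general relativity, a Friedmann-Lemaître-Robertson-Walker (FLRW) universe with ordinary matter begins in a singularity. One attempt to remove it adds a term with infinitely many derivatives to the Einstein-Hilbert action. Dragovich [1] reviewed two such models, with the terms $R\mathcal F(\Box)R$ and $R^{-1}\mathcal F(\Box)R$, and presented their nonsingular bounce solutions. He closed by asking for solutions tied to the explicit form of $\mathcal F$.

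The known vacuum bounces do not have this property. In the second model they have constant $R$. In the first, those with nonconstant $R$ come from the linear Ansatz $\Box R=rR+s$ [2–6]. They require $\mathcal F'(r)=0$ and a tuned cosmological constant, and involve only $\mathcal F(0)$, $\mathcal F(r)$ and $\mathcal F'(r)$. Later models are solved by a similar eigenvalue method (see, e.g. [7]).

For $\Lambda=0$ it was argued in [8] that the Ansatz gives all flat solutions. A paper of July 2026 [9] records that, with traceless matter, no FLRW solution of nonconstant curvature is known outside the Ansatz. The closest earlier result is due to Kolář, Maldonado Torralba and Mazumdar [10]. They prescribe a bouncing metric outside the Ansatz and compute the fluid, of nonzero trace, needed to support it.

In this article the form factor is given, there is no matter, and we solve the full nonlinear equations for the metric on the whole time axis. The results are as follows.

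- The flat vacuum bounce of [1, 5] needs three conditions on $\mathcal F$. Bounces still exist when all three are slightly violated, and they then generically lie outside the Ansatz (Theorem 1).
- Near closed de Sitter space, the time-symmetric solutions of both models form a manifold whose dimension is the number of zeros of an explicit function (Theorems 2 and 4). Exponential and ghost-free form factors are included.
- In the quadratic model one curve of these solutions determines $\mathcal F$ uniquely (Theorem 3). This answers the question of [1].

Section 2 defines the nonlocal operators and collects their properties. Section 3 constructs the solutions. The last section discusses the scope of the results.

## 2 Nonlocal Gravity

We consider the action
$$S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big(R-2\Lambda+R^q\mathcal F(\Box)R\big),\qquad q=\pm1,\tag{1}$$
with $\mathcal F(z)=\sum f_nz^n$ entire and $f_n$ real. On functions of time $\Box=-\partial_t^2-3H\partial_t$, where $H=\dot a/a$.

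Our solutions approach de Sitter space, and we use units in which its Hubble rate is $1$. For $q=1$ this means $\Lambda=3$. For $q=-1$, where $f_0$ acts as the cosmological constant, it means $\Lambda=0$ and $f_0=-6$. In these units a tuning of the cosmological constant is a condition on $\mathcal F$.

### 2.1 Form Factors and Their Operators

Fix $0<\theta<\pi/2$ and an integer $d\ge0$. We write $\mathcal F\in\mathcal A_d$ if, in the sector $|\arg z|\le\theta$,
$$\mathcal F(z)=\sum_{j=-1}^{d-1}b_jz^j+O(|z|^{-2}).\tag{2}$$
Examples are $e^{-\beta z}$ and $(1-e^{-\beta z})/z$ with $\beta>0$, and asymptotically polynomial form factors.

Let $\Omega=\{|z|<\rho\}\cup\{|\arg z|<\theta\}$ with $\rho$ large, and let $\Gamma$ be its positively oriented boundary. The norm of $\mathcal F$ is $\sum|b_j|$ plus the supremum of $|z|^2|\mathcal F-\sum b_jz^j|$ over $z\in\overline\Omega$, $|z|\ge1$.

For $0\le\nu<1$, let $X^j$ be the space of $C^j$ functions on $\mathbb R$ with finite norm
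$$\|u\|_j=\max_{i\le j}\sup_te^{\nu|t|}|u^{(i)}(t)|.$$
Its even and odd parts are $X^j_+$ and $X^j_-$.

**Lemma 1.** *Let $H$ range over a ball of functions with $j$ bounded continuous derivatives, and let $\rho$ be large. For $|z|\ge\rho/2$ and $|\arg z|\ge\theta/2$, the operator $z-\Box:X^{j+2}\to X^j$ has an inverse $\mathcal G_z$, analytic in $H$. Uniformly in $\nu$,*
$$\|\partial_t^i\mathcal G_z\|_{X^j\to X^j}\le C|z|^{i/2-1},\qquad i=0,1,2.$$

*Proof.* For $H=0$ the inverse $\mathcal G^0_z$ is convolution with $-e^{-\sqrt{-z}\,|t|}/(2\sqrt{-z})$. Since $\operatorname{Re}\sqrt{-z}\ge|z|^{1/2}\sin(\theta/4)$, the bounds hold. In general $\mathcal G_z=\mathcal G_z^0(1+3H\partial_t\mathcal G_z^0)^{-1}$, and the Neumann series converges uniformly because $\|3H\partial_t\mathcal G^0_z\|\le C|z|^{-1/2}$. ∎

We fix $\rho$ large enough for the finitely many $j$ used below. Put $P=R^q$. Besides $\mathcal F(\Box)$, the equations of motion contain
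$$A=\sum_{n\ge1}f_n\sum_{l=0}^{n-1}\partial_t\Box^lP\;\partial_t\Box^{n-1-l}R,\qquad B=\sum_{n\ge1}f_n\sum_{l=0}^{n-1}\Box^lP\;\Box^{n-l}R.\tag{3}$$
Such series can diverge even on analytic functions, so they have to be summed. Write $\mathcal F$ as a polynomial plus $\mathcal F_-=O(1/|z|)$. For the polynomial we use the finite sums. The contributions of $\mathcal F_-$ to $\mathcal F(\Box)u$, $A$ and $B$ are, respectively,
$$\int_\Gamma\frac{dz}{2\pi i}\mathcal F_-\,\mathcal G_zu,\qquad\int_\Gamma\frac{dz}{2\pi i}\mathcal F_-\,\partial_t\mathcal G_zP\;\partial_t\mathcal G_zR,\qquad\int_\Gamma\frac{dz}{2\pi i}\mathcal F_-\,\mathcal G_zP\;\Box\mathcal G_zR.\tag{4}$$
These integrals converge absolutely by Lemma 1. Moreover, $\mathcal F_-(\Box)$ maps $X^j$ to $X^{j+2}$, because $\mathcal F_-=b_{-1}/(z+2\rho)+O(|z|^{-2})$.

This is the usual holomorphic functional calculus [11], and it agrees with the prescriptions in use:

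- If $\Box^nP$ and $\Box^nR$ grow at most geometrically, as under the Ansatz, then inserting $\mathcal G_z=\sum\Box^lz^{-l-1}$ returns the power series.
- For $e^{-\beta\Box}$ it is the diffusion equation prescription [12, 13].
- On square integrable functions it is the spectral prescription of [10].

By the resolvent identity, $g\mapsto g(\Box)$ is multiplicative on functions that are holomorphic on $\overline\Omega$ and have the form $\mathrm{const}+O(1/|z|)$. It extends to $(z+2\rho)^eg$, $e\in\mathbb Z$, as $g(\Box)(\Box+2\rho)^e$.

### 2.2 Operators on the Background $H=\tanh t$

Let $\Box_0$ be $\Box$ for $H=\tanh t$. From now on $\nu>0$.

**Lemma 2.** *Let $\mathcal L$ be an ordinary differential operator of order $2m$, with constant leading coefficient, which commutes with $t\to-t$. Suppose its coefficients are smooth and converge exponentially, with all derivatives, as $t\to+\infty$. Suppose that $p$ of the exponents $\mu$ of the limiting solutions $e^{-\mu t}$ have $\operatorname{Re}\mu>\nu$, and none has $\operatorname{Re}\mu=\nu$. Then $\mathcal L:X_+^{j+2m}\to X^j_+$ is Fredholm of index $p-m$.*

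*Proof.* An exponential dichotomy on a half-line persists under perturbations that vanish at infinity [14]. Hence on $t\ge0$ the operator is onto, with a kernel of dimension $p$. For an even right-hand side, a solution extends evenly exactly when its $m$ odd derivatives of order less than $2m$ vanish at $0$. ∎

The exponents of $\Box_0-z$ are the roots $\mu_\pm$ of $\mu(3-\mu)=z$. Both have positive real part exactly when $z$ lies in
$$\Pi=\{z:(\operatorname{Im}z)^2<9\operatorname{Re}z\}.$$
This is the familiar condition for a mode to decay in de Sitter space (see, e.g. [9]). Let $N(f)$ be the number of zeros of $f$ in $\Pi$, counted with multiplicity.

**Lemma 3.** *Let $f$ be real entire, with $f=f_\infty z^e(1+O(1/|z|))$ in the sector, where $f_\infty\ne0$ and $e\in\mathbb Z$. For small $\nu$, the operator $f(\Box_0):X_+^{j+2e}\to X_+^j$ is onto, and its kernel has dimension $N(f)$.*

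*Proof.* The function $f$ has finitely many zeros $z_i$ in $\overline\Omega\supset\Pi$, and
$$f=g\,(z+2\rho)^e\prod_i\frac{z-z_i}{z+2\rho}.$$
Here $g$ and $1/g$ are holomorphic on $\overline\Omega$ and of the form $\mathrm{const}+O(1/|z|)$, so $g(\Box_0)$ is invertible. Take $\nu<\operatorname{Re}\mu_\pm(z_i)$ for all $z_i\in\Pi$.

If $z_i\in\Pi$, then $\Box_0-z_i$ has index $1$. An even solution is determined by its value at $0$, so the kernel is one-dimensional and the operator is onto.

If $z_i\notin\Pi$, the index is $0$. A kernel element $u$ is then $O(e^{-2|t|})$, and integration by parts gives $z_i\int|u|^2\cosh^3t\,dt=\int|\dot u|^2\cosh^3t\,dt$. For $u\ne0$ this would put $z_i$ on the positive axis, which lies in $\Pi$. So this factor is invertible.

Kernel dimensions of surjective operators add under composition. ∎

For linear equations, counting solutions by zeros is well known [15]. Below, the same count governs the nonlinear equations.

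## 3 Models and Their Cosmological Solutions

For the FLRW metric, $R=6(\dot H+2H^2+k/a^2)$, $G_{00}=3(H^2+k/a^2)$ and $R_{00}=-3\ddot a/a$. The equations of motion (see [1]) are equivalent to their trace and $00$ component, $T=E=0$, where
$$T=-R+4\Lambda+RV+3\Box V-2P\mathcal F(\Box)R-A+2B,\tag{5}$$
$$E=G_{00}-\Lambda+R_{00}V+3H\dot V+\tfrac12P\mathcal F(\Box)R-\tfrac12(A+B),\tag{6}$$
and $V=\mathcal F(\Box)P+qR^{q-1}\mathcal F(\Box)R$.

We need the Bianchi identity
$$\dot E+4HE+HT=0\tag{7}$$
for the summed expressions (4). Since $\dot G_{00}+4HG_{00}=HR$, the left side of (7) equals
$$\tfrac12\big[P\,\partial_t\mathcal F(\Box)R-\dot R\,\mathcal F(\Box)P-(\dot A+\dot B+6HA)\big].$$
For any $u$ and $v$,
$$\partial_t(\dot u\dot v+u\Box v)+6H\dot u\dot v=u\,\partial_t\Box v-\dot v\,\Box u.$$
For a monomial, the resulting sum over $l$ telescopes. For $u=\mathcal G_zP$ and $v=\mathcal G_zR$, the right side is $P\dot v-u\dot R$. In both cases the bracket vanishes. Thus, as in [3], it is enough to solve $T=0$ and $E(0)=0$.

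Fix any integer $\ell\ge2$ and put $n=\ell+2d$. We look for even scale factors with
$$H=\tanh t+h,\qquad h\in X_-^{n+1},\qquad K=k/a(0)^2,$$
where $\nu$ is small enough for Lemma 3. Nearness of solutions always refers to $(h,K)$.

If $\|h\|_1<3/4$, then $H$ has the sign of $t$. The scale factor then has a single positive minimum and grows like $e^{|t|}$, and the curvature is bounded. Since $a\ge a(0)>0$, all causal geodesics are complete. We call such a metric a *nonsingular bounce*.

The function $\phi=R-12$ lies in $X^n_+$ and is given by
$$\tfrac16\phi=\dot h+4h\tanh t+2h^2+\Big(Ke^{-2\int_0^th}-1\Big)\operatorname{sech}^2t.\tag{8}$$

**Lemma 4.** *Near any point with $h=0$, the pair $(\phi,K)\in X^n_+\times\mathbb R$ is an analytic coordinate system.*

*Proof.* The derivative of (8) in $h$ is
$$\delta h\mapsto(\partial_t+4\tanh t)\delta h-2K\operatorname{sech}^2t\int_0^t\delta h.$$
The first part has the bounded inverse $u\mapsto\cosh^{-4}t\int_0^tu\cosh^4$. The second is compact by the Arzelà-Ascoli theorem. On the kernel, $\sigma=\int_0^t\delta h$ solves a second order linear equation with $\sigma(0)=\dot\sigma(0)=0$, so it vanishes. The derivative is therefore an isomorphism. ∎

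By Section 2.1,
$$\Phi(\phi,K,\mathcal F)=(T,E(0))$$
is an analytic map into $X^\ell_+\times\mathbb R$, affine and continuous in $\mathcal F$. For $q=-1$ we assume $d\ge1$ here. Its zeros are exact vacuum solutions of class $C^{n+2}$.

### 3.1 Nonlocal Model Quadratic in $R$

Let $q=1$, $\psi=\mathcal F(\Box)\phi$ and $c=1+24f_0$. Denote by $\tilde A,\tilde B$ the expressions $A,B$ with both $P$ and $R$ replaced by $\phi$. Then $A=\tilde A$ and $B=\tilde B+12(\psi-f_0\phi)$, and (5), (6) become
$$T=W(\Box)\phi-\tilde A+2\tilde B,\qquad W(z)=6(z+4)\mathcal F(z)-c,\tag{9}$$
$$E=c\,(G_{00}-3)+(2R_{00}+\tfrac12\phi)\psi+6H\dot\psi-\tfrac12(\tilde A+\tilde B).\tag{10}$$
The function $W$ is the scalar kinetic operator around de Sitter space [6, 16]. It satisfies
$$W(0)=-1,\qquad\mathcal F(z)=\frac{W(z)-W(-4)}{6(z+4)}.\tag{11}$$

We first show that, for our metrics, the usual conditions of the Ansatz are necessary.

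**Lemma 5.** *If a solution with $0\ne\phi\in X^n_+$ obeys $\Box R=rR+s$, then $r>0$ and $W(r)=\mathcal F'(r)=0$.*

*Proof.* Letting $t\to\infty$ gives $s=-12r$, so $\Box\phi=r\phi$. At a maximum of $|\phi|$ this forces $r\ge0$. Equation (9) reads
$$W(r)\phi+\mathcal F'(r)(2r\phi^2-\dot\phi^2)=0.$$
Suppose $\mathcal F'(r)\ne0$. The function $\dot\phi$ vanishes on no interval, so differentiation gives $\ddot\phi=2r\phi+\mathrm{const}$. This equation has no nonzero solution decaying at both ends. Hence $\mathcal F'(r)=0$, so $W(r)=0$, and $r\ne0$ by (11). ∎

Adding a constant $\varepsilon$ to $\mathcal F$ leaves $\mathcal F'$ unchanged and adds $6\varepsilon z$ to $W$. For nonconstant $\mathcal F$, the Ansatz is therefore excluded for all but countably many $\varepsilon$.

#### 3.1.1 Nonsingular Bounce Solutions for $k=0,\pm1$

For $a=a_0\cosh t$ one has $\phi=\phi_*=\kappa\operatorname{sech}^2t$, with $\kappa=6(K-1)$, and $\Box_0\phi_*=2\phi_*$. It is a vacuum solution for every $K$ if the form factor $\mathcal F_*$ satisfies
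$$\mathcal F_*(2)=0,\qquad\mathcal F_*'(2)=0,\qquad\mathcal F_*(0)=-\tfrac1{24}.\tag{12}$$
This is Case 1 of [5], the only case found there that gives a flat vacuum bounce.

**Theorem 1.** *Let $\mathcal F_*\in\mathcal A_d$ satisfy (12) and have $b_{d-1}\ne0$. Fix $K\notin\{3-2j^2:j=1,2,\dots\}$, for example $K=0$. Then for every $\mathcal F\in\mathcal A_d$ close enough to $\mathcal F_*$, the even vacuum solutions near $a_0\cosh t$ with $k/a(0)^2=K$ form a nonempty analytic manifold of dimension $N(\mathcal F_*)-1\ge1$. All of them are nonsingular bounces with nonconstant $R$.*

*Proof.* We show that the derivative of $\Phi$ in $\phi$, at $(\phi_*,K,\mathcal F_*)$, is onto.

*Step 1: linearization.* Following [6], put $\zeta=(\Box-2)\phi$ and
$$\mathcal Z(z)=\frac{\mathcal F(z)-\mathcal F(2)-\mathcal F'(2)(z-2)}{(z-2)^2}.$$
For any $\mathcal F\in\mathcal A_d$,
$$\begin{aligned}\psi&=\mathcal F(2)\phi+\mathcal F'(2)\zeta+(\Box-2)\mathcal Z(\Box)\zeta,\\ \tilde A&=\mathcal F'(2)\dot\phi^2+2\dot\phi\,\partial_t\mathcal Z(\Box)\zeta+O(\zeta^2),\\ \tilde B&=\mathcal F'(2)\,\phi\Box\phi+\phi\,(\Box+2)\mathcal Z(\Box)\zeta+O(\zeta^2).\end{aligned}\tag{13}$$
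The remainders are bounded in $X^0$ by $C\|\zeta\|_{n-2}^2$.

For $\mathcal F_-$, formulas (13) follow by inserting $\mathcal G_z\phi=(\phi+\mathcal G_z\zeta)/(z-2)$ in (4). For polynomials they follow from the identity
$$\mathcal F[z_1,z_2]=\mathcal F'(2)+x_1\mathcal Z(z_1)+x_2\mathcal Z(z_2)+x_1x_2\mathcal Z[z_1,z_2],$$
where $x_i=z_i-2$ and square brackets denote divided differences.

Now take $\mathcal F=\mathcal F_*$, so that $c=0$. On the background $\zeta=0$, $H=\tanh t$, $R_{00}=-3$ and $\dot\phi_*=-2H\phi_*$. With $w=\mathcal Z(\Box_0)\delta\zeta$ and $Y=H\partial_t-1$, equations (9), (10) and (13) give $\delta T=Lw$ and $\delta E=Mw$, where
$$\begin{aligned}L&=6(\Box_0+4)(\Box_0-2)+2\phi_*(\Box_0+2H\partial_t+2),\\ M&=6Y(\Box_0-2)+2\phi_*Y.\end{aligned}\tag{14}$$
These operators satisfy $(\partial_t+4H)M=-HL$, in agreement with (7). The derivative of $\Phi$ is thus the composition
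$$\delta\phi\mapsto\delta\zeta\mapsto w\mapsto(Lw,Mw(0)),\qquad X^n_+\to X^{n-2}_+\to X^{\ell+4}_+\to X_+^\ell\times\mathbb R.$$

*Step 2: the first two maps.* We have $\delta\zeta=(\Box_0-2)\delta\phi-3\dot\phi_*\delta h$. The last term is compact as a function of $\delta\phi$, so the first map has index $1$. On its kernel, $\sigma=\int_0^t\delta h$ is an even solution of a regular fourth order linear equation with $\sigma(0)=0$. It is therefore determined by $\ddot\sigma(0)$. Hence the kernel is one-dimensional and the map is onto.

By Lemma 3 with $e=d-3$, the second map is onto, with a kernel of dimension $N(\mathcal Z)=N(\mathcal F_*)-2$.

*Step 3: the third map is an isomorphism.* The exponents of $L$ are $-1,1,2,4$. By Lemma 2, $L$ has index $1$, so the third map has index $0$. It remains to prove injectivity.

Even solutions of $Lw=0$ are determined by $w(0)$ and $\ddot w(0)$, and
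$$Mw(0)=6\ddot w(0)+(12-2\kappa)w(0).$$
So the even solutions of $Lw=0$, $Mw(0)=0$ form a line, which we find explicitly.

Introduce the conformal time $\eta\in(-\pi/2,\pi/2)$ by $\sin\eta=\tanh t$. Then
$$\Box_0=-\cos^2\eta\,(\partial_\eta^2+2\tan\eta\,\partial_\eta),\qquad Y=\sin\eta\cos\eta\,\partial_\eta-1.$$
Let $g=\omega^{-1}\sin\omega\eta$, where $\omega^2$ is real and $g=\eta$ for $\omega=0$. Put $w=g'+g\tan\eta$. Using $g''=-\omega^2g$ we get
$$\begin{aligned}Yw&=-g'\cos^2\eta-\omega^2g\sin\eta\cos\eta,\\(\Box_0+4)w&=(\omega^2+2)\,g'\cos^2\eta+3\omega^2g\sin\eta\cos\eta,\\Y(\Box_0+4)w&=\big(6+(\omega^2-4)\cos^2\eta\big)\,Yw.\end{aligned}$$
Therefore $Mw=\big(6(\omega^2-4)+2\kappa\big)\cos^2\eta\;Yw$. This vanishes, and with it $Lw$, for
$$\omega^2=4-\kappa/3=6-2K.$$
Since $w(0)=1$, this $w$ spans the line. It is unbounded unless $g(\pi/2)=0$, that is, unless $\omega=2j$ with $j$ a nonzero integer. This is the excluded case $K=3-2j^2$. For the flat universe $\omega=\sqrt6$. So the line meets $X_+^{\ell+4}$ only in $0$.

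The derivative of $\Phi$ is thus onto, with a kernel of dimension $N(\mathcal F_*)-1$. The implicit function theorem, with parameter $\mathcal F$, gives the manifold. Finally $\phi_*\neq0$, because $K\ne1$, so $R$ is nonconstant. ∎

**Example.** Let $\beta>0$ and
$$\mathcal F(z)=\varepsilon-\frac{(z-2)^2}{96}\,\frac{1-e^{-\beta z}}{\beta z}.$$
At $\varepsilon=0$ conditions (12) hold, with $d=2$ and $N(\mathcal F_*)=2$. So for every small $\varepsilon$ there is a one-parameter family of flat vacuum bounces. The derivative $\mathcal F'$ has finitely many positive zeros, and each is a zero of $W$ for exactly one $\varepsilon$. By Lemma 5, for all small $\varepsilon\neq0$ none of these bounces obeys the Ansatz, with any $r$ and $s$.

#### 3.1.2 Solutions near Closed de Sitter Space

For $k=+1$, the form factor need not be close to a special one.

**Theorem 2.** *Let $\mathcal F\in\mathcal A_d$, $c\ne0$ and $\lim_{z\to+\infty}W(z)/z^d\neq0$. Then the even vacuum solutions near $a=\cosh t$, $k=+1$, form an analytic manifold of dimension $N(W)$. Its tangent vectors $\delta\phi$ at de Sitter space are the elements of $\ker W(\Box_0)$. All its other points are nonsingular bounces with nonconstant $R$.*

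*Proof.* At $\phi=0$ we have $T=0$ and $E(0)=3c(K-1)$. The terms $\tilde A,\tilde B$ are quadratic in $\phi$. So the derivative of $\Phi$ at $(\phi,K)=(0,1)$ is
$$(\delta\phi,\delta K)\mapsto\big(W(\Box_0)\delta\phi,\;3c\,\delta K+\lambda(\delta\phi)\big),$$
with $\lambda$ a bounded linear functional. By Lemma 3 it is onto, with a kernel isomorphic to $\ker W(\Box_0)$. The implicit function theorem gives the manifold. If $R$ is constant, then $\phi=0$, and hence $K=1$. ∎

**Exponential form factor.** Take $\mathcal F=f_0e^{-\beta z}$ with $\beta>0$, the form that [1] extracts from $p$-adic strings. Here $d=0$, $W(0)=-1$ and $W(+\infty)=-c$. So $W$ has a positive zero whenever $f_0<-1/24$. It also has one for $f_0>0$ and small $\beta$. Theorem 2 then gives bounces with nonconstant $R$. None obeys the Ansatz, since $\mathcal F'$ has no zeros.

**Ghost-free form factor.** The scalar sector around de Sitter space is ghost-free when $W=(z/m^2-1)e^{\gamma(z)}$ with $\gamma$ real entire [9, 16]. Take any $m^2,\beta>0$ and Kuz'min's function [17]
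$$\gamma(z)=\int_0^{\beta z}\frac{1-e^{-x}}x\,dx,$$
and define $\mathcal F$ by (11). In the sector, $e^\gamma$ is a multiple of $z$ up to exponentially small terms. So $d=2$, $c>0$ and $N(W)=1$, and there is a one-parameter family of bounces. Because $\gamma$ increases on the real axis,
$$\mathcal F'(m^2)=\frac{e^{\gamma(m^2)}-e^{\gamma(-4)}}{6m^2(m^2+4)}>0.$$
Hence these bounces also lie outside the Ansatz.

#### 3.1.3 The Solutions Determine the Form Factor

In the setting of Theorem 2, let $r>0$ be a zero of $W$. Let $\phi_1$ be the even solution of $\Box_0\phi_1=r\phi_1$ with $\phi_1(0)=1$. The theorem provides an analytic curve of solutions $a_\epsilon$ with $\phi=\epsilon\phi_1+O(\epsilon^2)$.

**Theorem 3.** *Suppose $\mathcal F'(r)\neq0$, as in both examples of Section 3.1.2. If $a_\epsilon$ also solves the equations with a form factor $\hat{\mathcal F}\in\mathcal A_d$, for a sequence of nonzero $\epsilon\to0$, then $\hat{\mathcal F}=\mathcal F$.*

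*Proof.* By analyticity, the trace equation for $\hat{\mathcal F}$ holds for all small $\epsilon$. At first order it gives $\hat W(r)=0$. Write $W=(z-r)U$ and $\hat W=(z-r)\hat U$. Along the curve, $(\Box-r)\phi=\epsilon^2\zeta_2+O(\epsilon^3)$. At second order, (9) gives
$$U(\Box_0)\zeta_2=-\mathcal F'(r)J,\qquad\hat U(\Box_0)\zeta_2=-\hat{\mathcal F}'(r)J,\qquad J=2r\phi_1^2-\dot\phi_1^2.\tag{15}$$
After multiplication by $(\Box_0+2\rho)^{-d}$, the operators in (15) are bounded and commute. Eliminating $\zeta_2$ gives
$$D(\Box_0)J=0,\qquad D=\hat{\mathcal F}'(r)U-\mathcal F'(r)\hat U.$$
We claim that the entire function $D$ vanishes identically. Suppose it does not.

*Then a nonzero polynomial in $\Box_0$ annihilates $J$.* As $t\to+\infty$, the function $\phi_1$ has a convergent expansion in terms $t^ie^{-(\mu_\pm+2j)t}$. So $J$ is a decaying exponential polynomial plus $O(e^{-2t})$, and this expansion can be differentiated. Choose a polynomial $p\neq0$ such that $p(-\partial_t^2-3\partial_t)$ annihilates the exponential polynomial. Then $J_1=p(\Box_0)J$ is $O(e^{-2|t|})$, and so lies in $L^2(\cosh^3t\,dt)$.

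In this space $\Box_0$ is self-adjoint. Multiplication by $\cosh^{3/2}t$ turns it into the Pöschl-Teller operator
$$-\partial_t^2+\tfrac94-\tfrac34\operatorname{sech}^2t,$$
whose only eigenvalue is $2$. The $L^2$ resolvent sends $J_1$ to a function that is $O(e^{-3|t|/2})$ together with its derivative, so it agrees with $\mathcal G_zJ_1$. Thus $D(\Box_0)J_1=0$ also holds in the spectral sense.

It follows that the spectral measure of $J_1$ is carried by the discrete zero set of $D$, and hence by eigenvalues. Therefore $(\Box_0-2)p(\Box_0)J=0$.

*No nonzero polynomial in $\Box_0$ annihilates $J$.* In the variable $x=\cosh t$,
$$\Box_0=(1-x^2)\partial_x^2+(3/x-4x)\partial_x,\qquad\phi_1={}_2F_1\big(\tfrac{\mu_+}2,\tfrac{\mu_-}2;\tfrac12;1-x^2\big).$$
Continue analytically to $0<x<1$. As $x\to0$, Gauss's connection formula gives a differentiable expansion
$$\phi_1=Cx^{-2}+O(\log x),\qquad C=\frac{\sqrt\pi}{\Gamma(\mu_+/2)\Gamma(\mu_-/2)}\neq0.$$
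Hence $J=2r\phi_1^2+(1-x^2)(\partial_x\phi_1)^2\sim4C^2x^{-6}$. Since
$$\Box_0x^{-j}=j(j-2)x^{-j-2}+j(3-j)x^{-j},$$
the function $\Box_0^iJ$ is asymptotic to a nonzero multiple of $x^{-6-2i}$. These functions are linearly independent, which is a contradiction.

Thus $D=0$, that is, $\hat{\mathcal F}'(r)W=\mathcal F'(r)\hat W$. At $z=0$ this gives $\hat{\mathcal F}'(r)=\mathcal F'(r)\neq0$. So $\hat W=W$, and $\hat{\mathcal F}=\mathcal F$ by (11). ∎

### 3.2 Nonlocal Model with Term $R^{-1}\mathcal F(\Box)R$

Let $q=-1$, $\Lambda=0$ and $f_0=-6$. To first order in $\phi$ we have $A=0$ and
$$V=-\tfrac1{72}(\mathcal F(\Box)-f_0)\phi,\qquad B=P\mathcal F(\Box)R-f_0=\tfrac1{12}(\mathcal F(\Box)-f_0)\phi.$$
Substitution in (5) gives $T=W_{-1}(\Box)\phi+O(\phi^2)$, where
$$W_{-1}(z)=-1-\tfrac1{24}(z+4)\big(\mathcal F(z)-f_0\big).\tag{16}$$

**Theorem 4.** *Let $\mathcal F\in\mathcal A_d$, $d\geq1$ and $\lim_{z\to+\infty}W_{-1}(z)/z^d\ne0$. Then the even vacuum solutions near $a=\cosh t$, $k=+1$, form an analytic manifold of dimension $N(W_{-1})$. All its points other than de Sitter space are nonsingular bounces with nonconstant $R$.*

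*Proof.* The map $\phi\mapsto(12+\phi)^{-1}-\frac1{12}$ is analytic near $0$ in the Banach algebra $X^n_+$, so $\Phi$ is analytic. At $\phi=0$, equations (5) and (6) give $T=0$ and $E(0)=3(K-1)$. The proof of Theorem 2 now applies with $W_{-1}$ in place of $W$ and $c=1$. ∎

**Example.** Take $\mathcal F=-6-\alpha(1-e^{-\beta z})$ with $\beta>0$, so that $d=1$. For every $\alpha>0$ the function $W_{-1}$ has a positive zero, and bounces with nonconstant $R$ exist.

The value $\alpha=-6$ gives the pure exponential proposed in [1]. Then $4W_{-1}=(z+4)e^{-\beta z}-(z+8)$, which has no zeros with $\operatorname{Re}z>0$. In that case de Sitter space is an isolated solution in our class.

## 4 Discussion and Concluding Remarks

The conditions on $\mathcal F$ in earlier work are needed for the Ansatz, but not for the existence of a bounce. In particular, the statement of [8] that the Ansatz exhausts the flat solutions, made there for $\Lambda=0$, does not extend to $\Lambda>0$. Theorem 3 gives the connection with the form factor asked for in [1]: for the closed solutions, the second order departure from the Ansatz already fixes every coefficient $f_n$.

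Our results have the following limits.

- The solutions are exact but not in closed form. They are time-symmetric and lie near $a_0\cosh t$, in neighbourhoods whose size we have not estimated.
- The series are summed by (4), and termwise convergence is not claimed. The classification refers to the spaces $X^j$. In larger spaces, equations of infinite order can have further solutions [18].
- Form factors that grow exponentially on the positive axis are not covered.
- In Theorem 1, $W$ has two zeros near $z=2$. The flat bounces therefore carry a ghost or a complex pair of scalar modes, as anticipated for (12) in [6]. Our ghost-free examples are spatially closed.

It remains open whether a flat vacuum bounce with de Sitter asymptotics exists when $W$ has a single zero. The stability of the new solutions under inhomogeneous perturbations is also open.
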